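# Berry–Esseen and local limit theorems with non-degenerate covariance for the Kontsevich–Zorich cocycle

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $G=\mathrm{SL}_2(\mathbb R)$, $K=\mathrm{SO}(2)$ and $g_t=\mathrm{diag}(e^t,e^{-t})$. Let $X$ be a $G$-orbit closure of unit-area translation surfaces, with affine probability measure $\nu$. If the generic surface has automorphisms, we mark a free point on it. This changes none of the distributions below.

Let $\mathbb H$ be the real Hodge bundle with the Hodge inner product, and let $A(g,x):\mathbb H_x\to\mathbb H_{gx}$ be the Kontsevich–Zorich cocycle. An *invariant subbundle* is a measurable subbundle that is invariant along almost every $G$-orbit.

Fix an invariant subbundle $H\subset\mathbb H$ of rank $N$, symplectically orthogonal to the tautological plane, and put $A_H=A|_H$. Let $\lambda_1\ge\dots\ge\lambda_N$ be its Lyapunov exponents, and assume $\lambda_1>0$. Call $k$ a *gap* if $\lambda_k>0$ and $\lambda_k>\lambda_{k+1}$. If $k_1<\dots<k_r$ are the gaps, set
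$$S(g,x)=\big(\log\|\wedge^{k_j}A_H(g,x)\|\big)_{j=1}^r,\qquad \Lambda_j=\lambda_1+\dots+\lambda_{k_j},\qquad \Lambda=(\Lambda_j)_{j=1}^r .$$

### Previous results

Al-Saqban and Forni [AF, Theorem 2.1] proved a central limit theorem for $\log\|\wedge^kA_H(g_T,x)u\|$, with $x$ and $u$ both random. They assume that $H$ is symplectic and strongly irreducible and that $\lambda_k>\lambda_{k+1}$. They show that the variance is positive only for $k=1$, and only when the Lyapunov spectrum is simple.

Arana-Herrera and Forni [AHF] deduced mixing versions of that theorem, including versions for operator norms and generic sections. Park and Piraino [PP] proved limit laws for cocycles over subshifts of finite type, a setting that does not include the Teichmüller flow. A related result of Khalil is mentioned in [AF] as announced; I have not seen a written version. I know of no convergence rate, local limit theorem or further case of positive variance in the literature on this cocycle.

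### New results

Let $m_x$ be the uniform measure on the circle $Kx$. Write $\mathcal N$ for the standard normal distribution function, and $\varphi_\Sigma$ for the centred Gaussian density with covariance form $\Sigma$.

**Theorem A.** There is a **positive definite** quadratic form $\Sigma$ on $\mathbb R^r$ such that the following hold for $m=\nu$, and also for $m=m_x$ for $\nu$-almost every $x$.

1. For each $a\in\mathbb R^r\setminus\{0\}$ there is $C=C(a,m)$ such that, for $T\ge1$,
$$\sup_{y\in\mathbb R}\Big|m\Big(\langle a,S(g_T,\cdot)-T\Lambda\rangle\le y\sqrt{T\Sigma(a)}\Big)-\mathcal N(y)\Big|\le \frac C{\sqrt T}.$$
2. For each bounded box $B\subset\mathbb R^r$,
$$\lim_{T\to\infty}\ \sup_{y\in\mathbb R^r}\Big|T^{r/2}\,m\big(S(g_T,\cdot)-T\Lambda\in y+B\big)-|B|\,\varphi_\Sigma(y/\sqrt T)\Big|=0 .$$

No irreducibility or simplicity is assumed in Theorem A.

For the next statement, draw the surface from $m$ and then draw $u$ uniformly from the unit sphere of the fibre of $\wedge^kH$. One may instead use the decomposable unit vectors. If $H$ is stable under the Hodge star and $2k\le N$, one may also use the isotropic decomposable ones.

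**Theorem B.** Let $1\le k<N$. Suppose that $H$ is strongly irreducible **or** that $k$ is a gap. There is $\varsigma_k>0$ such that, for $m$ as in Theorem A, both $\xi_T=\log\|\wedge^kA_H(g_T,\cdot)\|$ and $\xi_T=\log\|\wedge^kA_H(g_T,\cdot)u\|$ satisfy
$$\sup_y\Big|\operatorname{Prob}\Big(\xi_T-T\sum_{i\le k}\lambda_i\le y\,\varsigma_k\sqrt T\Big)-\mathcal N(y)\Big|=O(T^{-1/2}).$$
For $u$ uniform on the sphere, the error cannot be $o(T^{-1/2})$ for both variables.

So either one of the two main hypotheses of [AF] suffices, and the variance in [AF] is always positive. The rate, the joint non-degeneracy, the local limit theorem and the statements for individual surfaces are also new. I do not treat every surface $x$, nor non-gap indices when $H$ is not strongly irreducible.

### Method and credits

We apply the spectral method of Nagaev, Guivarc'h and Le Page [LP] to a random walk on $G$; see [Bo] for the Markovian version of that method. Such walks were used for this cocycle in [EM, CE]. Using cross-ratios to prove non-arithmeticity is an idea of Benoist [Be].

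The main step is Proposition 4, which proves non-arithmeticity jointly for $S$ and the tautological cocycle. The tautological cocycle measures Teichmüller time. We can therefore condition the walk on its distance from the origin, and pass to the geodesic flow without losing accuracy.

Throughout, the constants $C,c>0$ and $\rho\in(0,1)$ may change from line to line.

## 2. Inputs and the random walk

Let $J$ be the Hodge star. The cocycle is symplectic, so $A^*=J^{-1}A^{-1}J$. We use three known results.

* **(I1)** [Fo] The group $K$ acts isometrically, and $\|A(g_t,x)\|\le e^{|t|}$. The singular values on the tautological plane are $e^{\pm t}$. Moreover $\lambda_1<1$.
* **(I2)** [AG, EM] The representation of $G$ on $L^2_0(\nu)$ has a spectral gap.
* **(I3)** [Fi, Theorem 1.1] If $F$ is an invariant subbundle of a tensor power of $\mathbb H$, then so is $e^{tJ}F$ for every real $t$. Here $e^{tJ}$ acts on each tensor factor.

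We regard exterior and symmetric powers as subbundles of tensor powers.

Let $\mu$ be the law of $kg_tk'$, where $k,k'\in K$ and $t\in[0,1]$ are independent and uniform. It is symmetric and absolutely continuous. By (I2) and interpolation, the operator $Pf(x)=\int f(gx)\,d\mu(g)$ satisfies
$$\|P\|_{L^2_0}<1,\qquad \Big\|P^nf-\int f\,d\nu\Big\|_4\le C\rho^n\|f\|_4 .$$

Let $\omega=(\gamma_1,\gamma_2,\dots)$ have law $\mu^{\mathbb N}$. Put
$$W_n=\gamma_n\cdots\gamma_1,\quad x_n=W_nx,\quad A_n=A(W_n,x),\quad t_n=\log\|W_n\| .$$
We write $\mathbb P_x,\mathbb E_x$ when $x$ is fixed. The skew shift $\mathcal T(x,\omega)=(\gamma_1x,(\gamma_2,\gamma_3,\dots))$ is ergodic. By Furstenberg's theorem, $t_n/n\to\ell>0$.

Start the walk from $\nu$ if $m=\nu$, and from $x$ if $m=m_x$. Since the law of $W_n$ is bi-$K$-invariant,
$$\text{given }t_n=t,\text{ the law of }S(W_n,x)\text{ is the law of }S(g_t,\cdot)\text{ under }m. \tag{1}$$
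The same holds for the singular values on any invariant subbundle. Hence the Oseledets limit
$$Y(x,\omega)=\lim_{n\to\infty}\frac1{2n\ell}\log(A_n^*A_n)$$
has the Kontsevich–Zorich exponents as its eigenvalues.

## 3. Algebraic structure and cross-ratios

In each tensor power of $\mathbb H$, choose a countable family of invariant subbundles that is dense, for convergence in measure, among all of them. Let $L_x\subset\mathrm{Sp}(\mathbb H_x)$ be the algebraic group preserving all the chosen fibres. Then $A(g,x)$ conjugates $L_x$ to $L_{gx}$. By density, any given invariant subbundle is preserved by $L_x$ for almost every $x$.

By (I3), almost surely $e^{tJ}$ normalises $L_x$ for rational $t$, and hence for all $t$. In particular $L_x$ is self-adjoint, and so reductive. Write $L_x^\circ$ for its identity component, $\mathfrak l_x$ for its Lie algebra, and $\mathfrak p_x$ for the symmetric elements of $\mathfrak l_x$.

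If $F$ is invariant, then (I3) and $A^*=J^{-1}A^{-1}J$ give $A^*F_{gx}=F_x$. Thus $F^\perp$ is invariant, $\log(A^*A)\in\mathfrak p_x$, and $Y\in\mathfrak p_x$.

The first lemma is a form of the classical Jordan triple structure of Hermitian symmetric spaces.

**Lemma 1.** Let $\Xi\in\mathfrak p_x$ and let $f$ be a real polynomial with $f(0)=0$. Then $Jf(\Xi)\in\mathfrak l_x$. If $f$ is odd, then $f(\Xi)\in\mathfrak p_x$.

*Proof.* We have $\Xi J=-J\Xi$ and $[J,\mathfrak l_x]\subset\mathfrak l_x$. The first claim follows from $[J,\Xi]=2J\Xi$ and $[\Xi,J\Xi^n]=-2J\Xi^{n+1}$. For odd $f$, use $[J,Jf(\Xi)]=-2f(\Xi)$. ∎

In particular, for $b\neq0$, the operator $J$ exchanges the eigenspaces of $\Xi|_{H_x}$ for $b$ and $-b$. So the spectrum of $\Xi|_{H_x}$ is symmetric.

The next lemma is a variant of Furstenberg's properness argument.

**Lemma 2.** Let $z(x,\omega)$ be a measurable line in a tensor power of $\mathbb H_x$, with $A_1z=z\circ\mathcal T$. Let $F_x$ be the span of the support of its law under $\mathbb P_x$. Then $F$ is an invariant subbundle. For almost every $x$, every proper subspace $U\subset F_x$ satisfies $\mathbb P_x(z\subset U)=0$.

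*Proof.* Let $M_d(x)=\max_{\dim U=d}\mathbb P_x(z\subset U)$. The maximum exists by upper semicontinuity. Equivariance gives
$$\mathbb P_x(z\subset U\mid\gamma_1,\dots,\gamma_n)=\mathbb P_{x_n}(z\subset A_nU).$$
Hence $M_d\le PM_d$, so $M_d$ is almost everywhere constant. The left side of the display tends to $1$ on the event $\{z\subset U\}$, so $M_d\in\{0,1\}$.

If $d$ is minimal with $M_d=1$, then $\dim F_x=d$ and smaller subspaces have probability zero. The display also gives $A(g,x)F_x=F_{gx}$ almost everywhere, for $\mu$-almost every $g$. The elements $g$ with this property form a subgroup of positive Haar measure, which must be $G$. As usual, a modification on a null set makes $F$ invariant along almost every orbit. ∎

Let $E_0$ be the tautological plane, with $\Lambda_0=1$. Let $E_j=\wedge^{k_j}H$ for $1\le j\le r$. The top eigenvalue $\Lambda_j$ of $Y$ on $E_j$ is simple. Let $w_j(x,\omega)$ be a corresponding unit eigenvector, and let $\eta_x$ be the law of
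$$w=([w_0],\dots,[w_r])\in\prod_j\mathbb P(E_{j,x}).$$

The Oseledets hyperplane $w_j^\perp\subset E_j$ is equivariant. Since $A^*=J^{-1}A^{-1}J$, the line $[Jw_j]$ is equivariant too. By (I3), the conclusions of Lemma 2 therefore hold for every line $[\bigotimes_jw_j^{\otimes n_j}]$.

In particular, the support of the law of $[w_j]$ spans an invariant subbundle $V_j\subset E_j$. That law gives zero mass to proper subspaces of $V_{j,x}$.

Put $\tau_0=1$ and $\tau_j=\lambda_{k_j}$. By (I1), $\tau_0>\tau_1>\dots>\tau_r>0$. Let $\Pi_j$ be the orthogonal projection of $\mathbb H_x$ onto the sum of the eigenspaces of $Y$ for $\pm\tau_j$. By Lemma 1, $\Xi_j:=J\Pi_j$ lies in $\mathfrak l_x$. Writing each $w_i$ as a wedge of eigenvectors of $Y$ gives
$$\Xi_jw_i=0\ \ (i<j),\qquad 0\ne\Xi_jw_j\perp w_j,\qquad \exp\Big(\frac\pi2\sum_j\Xi_j\Big)w=Jw. \tag{2}$$

**Lemma 3.** For almost every $x$, the measures $\eta_x$ and $J\eta_x$ are carried by one compact $L_x^\circ$-orbit $Z$. A multihomogeneous polynomial that does not vanish identically on $Z$ is nonzero almost everywhere for both measures.

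*Proof.* The sum $\mathfrak q$ of the non-negative eigenspaces of $\operatorname{ad}Y$ in $\mathfrak l_x$ preserves each line $[w_j]$. By the Iwasawa decomposition, $L_x^\circ w$ is compact.

Let $w'$ be an independent copy of $w$. Almost surely $\langle w_j,w_j'\rangle\neq0$ for all $j$, so $e^{tY}w'\to w$. As the orbit of $w'$ is compact, it contains $w$. Thus one orbit $Z$ carries $\eta_x$.

A polynomial of multidegree $(n_j)$ is a linear form in $\bigotimes_j w_j^{\otimes n_j}$. If it vanishes with positive probability, it vanishes on the span given by Lemma 2. That span is $L_x$-invariant, so the polynomial vanishes on $Z$.

Finally, $JZ=Z$ by (2), because $J$ normalises $L_x^\circ$. This gives the statements for $J\eta_x$. ∎

For $\theta\in\mathbb R^{r+1}$ and $v,v',z\in Z$, represented by unit vectors, put
$$\beta_\theta(v,v',z)=\sum_{j=0}^r\theta_j\log\frac{|\langle v_j,z_j\rangle|}{|\langle v'_j,z_j\rangle|}.$$

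**Proposition 4.** For almost every $x$ the following holds. If $e^{i\beta_\theta(v,v',\cdot)}$ is $\eta_x$-almost everywhere constant for $(J\eta_x)^{\otimes2}$-almost every $(v,v')$, then $\theta=0$.

*Proof.* We drop $x$ from the notation. Fix a typical $\omega$, so that $w\in\operatorname{supp}\eta$. The set
$$Z'=\{v\in Z:\langle v_j,w_j\rangle\ne0\text{ for all }j\}$$
is open, contains $w$, and has full $J\eta$-measure. For $v\in Z'$, for $l\in L$ near the identity, and for $\Xi\in\mathfrak l$, define
$$\Psi_v(l)=\sum_j\theta_j\log|\langle v_j,lw_j\rangle|,\qquad R_\Xi(v)=\sum_j\theta_j\frac{\langle v_j,\Xi w_j\rangle}{\langle v_j,w_j\rangle}.$$
Let $\mathfrak s$ be the space of all $\Xi\in\mathfrak l$ for which $R_\Xi$ is constant on $Z'$.

*Step 1: $\mathfrak s$ is a self-normalising subalgebra.* View $\Xi$ as a left-invariant vector field. Then $(\Xi\Psi_v)(l)=R_\Xi(l^*v)$. So if $\Xi,\Xi'\in\mathfrak s$, then $R_{[\Xi,\Xi']}=0$, and $\mathfrak s$ is a subalgebra. The same identity shows that $\mathfrak s$ annihilates the function
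$$\Psi_v(l)-\Psi_{v'}(l)=\beta_\theta(v,v',lw).$$

Clearly $\mathfrak s$ contains the Lie algebra of the stabiliser of $w$. Hence it contains $\mathfrak q$, and in particular $Y$. Thus $\operatorname{ad}Y$ is invertible on $\mathfrak l/\mathfrak s$, which implies that $\mathfrak s$ is its own normaliser.

*Step 2: $\mathfrak s=\mathfrak l$.* Suppose not. The normaliser $Q$ of $\mathfrak s$ in $L$ is an algebraic group with Lie algebra $\mathfrak s$. So $Qw$ is semialgebraic, of dimension less than $\dim Z$. Its Zariski closure has the same dimension, and Lemma 3 gives $\eta(Qw)=0$. Choose points $z_p\in\operatorname{supp}\eta\setminus Qw$ tending to $w$.

Fix a linear complement $\mathfrak c$ of $\mathfrak s$. The orbit map is open, so for large $p$ we can write
$$z_p=e^{M_p}e^{M'_p}w,\qquad M_p\in\mathfrak c\setminus\{0\},\quad M'_p\in\mathfrak s,\quad M_p,M'_p\to0 .$$
Pass to a subsequence along which $M_p/\|M_p\|\to M\in\mathfrak c\setminus\{0\}$.

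For almost every $(v,v')$, the function $\beta_\theta(v,v',\cdot)$ is continuous near $w$, and is constant modulo $2\pi$ on $\operatorname{supp}\eta$ there. Together with Step 1, this gives, for large $p$,
$$\beta_\theta(v,v',e^{M_p}w)=\beta_\theta(v,v',z_p)=\beta_\theta(v,v',w).$$
So the derivative in the direction $M$ vanishes, that is, $R_M(v)=R_M(v')$.

Thus $R_M$ is $J\eta$-almost everywhere constant. After clearing denominators, Lemma 3 shows that it is constant on $Z'$. Hence $M\in\mathfrak s\cap\mathfrak c$, a contradiction.

*Step 3.* Suppose $\theta\ne0$, and let $j$ be the largest index with $\theta_j\ne0$. By (2),
$$R_{\Xi_j}(e^{s\Xi_j}w)=s\,\theta_j\|\Xi_jw_j\|^2+O(s^2).$$
So $\Xi_j\notin\mathfrak s$, contradicting Step 2. ∎

## 4. Transfer operators

Trivialise each $V_j$ measurably and isometrically. Let $D$ be the compact convex set of tuples $q=(q_0,\dots,q_r)$, where $q_j$ is a positive semidefinite operator of trace one on $V_j$. With $B=A(g,x)|_{V_j}$, define
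$$(g\cdot q)_j=\frac{Bq_jB^*}{\operatorname{tr}(Bq_jB^*)},\qquad \sigma_j(g,x,q)=\tfrac12\log\operatorname{tr}(Bq_jB^*).$$
Then $\sigma=(\sigma_0,\dots,\sigma_r)$ is an additive cocycle on $X\times D$. By (I1), for $g$ in a compact set, both maps are bounded and Lipschitz in $q$, uniformly in $x$. Write $q(n)=W_n\cdot q$.

Let $\hat\nu_x$ be the law of $(v_jv_j^*)_j$ for $v\sim J\eta_x$, and let $\hat\nu=\int\hat\nu_x\,d\nu(x)$. Equivariance of $Jw$ gives $\hat\nu_x=\int g^{-1}_*\hat\nu_{gx}\,d\mu(g)$. Since $\nu$ is invariant and $\mu$ is symmetric, $\hat\nu$ is stationary.

### Contraction

On $V_j$ we have $A_n^*A_n/\|A_n\|^2\to w_jw_j^*$. So for almost every $x$ and every convergent sequence $q^n\to q$ in $D$, almost surely
$$\sigma_j(W_n,x,q^n)-\log\|A_n|_{V_j}\|\longrightarrow\tfrac12\log\langle q_jw_j,w_j\rangle. \tag{3}$$
The limit is almost surely finite, because $\ker q_j$ is a proper subspace of $V_j$. Compactness of $D$ and bounded convergence now give, for almost every $x$,
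$$\tfrac1n\,\mathbb E_x\sigma_j(W_n,x,q)\to\ell\Lambda_j\quad\text{uniformly in }q\in D. \tag{4}$$

**Lemma 5.** Let $G$ act on $X\times\mathcal Y$ over its action on $X$, where $\mathcal Y$ is a separable metric space. Let $b(g,x,y)$ be a subadditive cocycle that is continuous in $y$ and bounded for $g$ in compact sets. Suppose that, for some $p$, the function $\phi(x)=\sup_y\mathbb E_xb(W_p,x,y)$ has negative integral. Then, for each sufficiently small $\alpha>0$ and all $f\ge0$, the functions
$$\mathcal R_nf(x)=\sup_y\mathbb E_x\big[e^{\alpha b(W_n,x,y)}f(x_n)\big]$$
satisfy $\|\mathcal R_nf\|_4\le C\rho^n\|f\|_4$.

*Proof.* Cauchy–Schwarz and Taylor's formula give
$$(\mathcal R_pf)^2\le e^{2\alpha\phi+C\alpha^2}P^p(f^2).$$
The self-adjoint operator $P^{2p}$ has the simple isolated top eigenvalue $1$. First-order perturbation theory gives
$$\|e^{2\alpha\phi}P^p\|_{L^2}^2=\|P^pe^{4\alpha\phi}P^p\|_{L^2}=1+4\alpha\int\phi\,d\nu+O(\alpha^2).$$
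Hence $\|\mathcal R_pf\|_4\le\rho\|f\|_4$ for small $\alpha$. Subadditivity and the Markov property give $\mathcal R_{n+p}f\le\mathcal R_p(\mathcal R_nf)$, and we iterate. ∎

We apply the lemma twice.

First, put $\delta_j(q,q')=\|q_j\wedge q'_j\|$, using the Hilbert–Schmidt inner product. On trace-one positive operators this is comparable to $\|q_j-q'_j\|$. Let $s_1\ge s_2$ be the top two singular values of $B$. Since $\|\wedge^2(B\otimes B)\|=s_1^3s_2$,
$$\log\frac{\delta_j(g\cdot q,g\cdot q')}{\delta_j(q,q')}\le3\log s_1+\log s_2-2\sigma_j(g,x,q)-2\sigma_j(g,x,q').$$
The top exponent on $V_j$ is simple. So by (4), Lemma 5 applies to the left side, on the space of pairs with $q_j\neq q_j'$. Summing over $j$, we obtain $\alpha\in(0,1)$ such that
$$\Big\|\sup_{q\ne q'}\mathbb E_x\Big[\frac{|q(n)-q'(n)|^\alpha}{|q-q'|^\alpha}f(x_n)\Big]\Big\|_4\le C\rho^n\|f\|_4\qquad(f\ge0). \tag{5}$$

Second, the invariant complement $V_j^\perp\subset E_j$, if nonzero, has top exponent less than $\Lambda_j$. Apply Lemma 5 to $b=\log\|A|_{V_j^\perp}\|-\sigma_j$. This cocycle is positive whenever $\|A|_{E_j}\|\ne\|A|_{V_j}\|$. Therefore
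$$\int\mathbb P_x\big(\|A_n|_{E_j}\|\ne\|A_n|_{V_j}\|\big)\,d\nu(x)\le C\rho^n. \tag{6}$$

### The spectral gap

For a measurable $f:X\times D\to\mathbb C$, let $[f](x)$ be the $\alpha$-Hölder seminorm of $f(x,\cdot)$. Set
$$\|f\|_0=\big\|\sup_q|f(\cdot,q)|\big\|_4,\qquad\|f\|=\|f\|_0+\|[f]\|_4 .$$
Let $\mathcal B$ be the Banach space of all $f$ with $\|f\|<\infty$. The operators
$$\mathcal L_\theta f(x,q)=\int e^{i\langle\theta,\sigma(g,x,q)\rangle}f(gx,g\cdot q)\,d\mu(g)$$
are bounded on $\mathcal B$ and depend holomorphically on $\theta\in\mathbb C^{r+1}$.

We have $|\sigma(W_n,x,q)-\sigma(W_n,x,q')|\le C\sum_{p<n}|q(p)-q'(p)|^\alpha$. Apply (5) to $[f]$ at time $n$, and to $P^{n-p}\sup_q|f|$ at each time $p<n$. For real $\theta$ this gives
$$\|\mathcal L_\theta^nf\|_0\le\|f\|_0,\qquad\|[\mathcal L_\theta^nf]\|_4\le C\rho^n\|f\|+C|\theta|\,\|f\|_0. \tag{7}$$

In particular, $\mathcal L_0^nf$ is within $C\rho^n\|f\|$ of a function of $x$ alone. On such functions $\mathcal L_0=P$. So $\mathcal L_0^{2n}f$ is within $C\rho^n\|f\|$ of a constant. Integrating against the stationary measure identifies the constant, and we get
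$$\|\mathcal L_0^nf-\hat\nu(f)\|\le C\rho^n\|f\|. \tag{8}$$

By analytic perturbation theory, $\mathcal L_\theta$ has a simple leading eigenvalue $\kappa(\theta)$ for small complex $\theta$. The rest of its spectrum lies in a fixed disc of radius less than $1$. Differentiating $\hat\nu(\mathcal L_\theta^n1)$ at $0$ and using (4) gives
$$\log\kappa(\theta)=i\ell\langle\theta,(1,\Lambda)\rangle-\tfrac12\Gamma(\theta)+O(|\theta|^3). \tag{9}$$
Here $\Gamma$ is the quadratic form given for real $\theta$ by $\Gamma(\theta)=\lim\frac1n\operatorname{Var}_{\hat\nu}\langle\theta,\sigma(W_n,x,q)\rangle$.

### Non-degeneracy

The space $\mathcal B$ has no compactness in the variable $x$, so we work with approximate eigenfunctions.

**Lemma 6.** Let $\theta$ be real, let $|z|=1$, and let $(f_p)$ be bounded in $\mathcal B$. Suppose that $|f_p|\to1$ in $\hat\nu$-measure, and that
$$e^{i\langle\theta,\sigma(g,x,q)\rangle}f_p(gx,g\cdot q)-zf_p(x,q)\to0$$
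in $\mu\otimes\hat\nu$-measure. Then $\theta=0$.

*Proof.* Take $x\sim\nu$. Given $x$, take $v,v'\sim J\eta_x$ and $\omega$, all independent. Let $q,q'\in D$ correspond to $v,v'$. Put
$$\beta_n=\langle\theta,\sigma(W_n,x,q)-\sigma(W_n,x,q')\rangle,\qquad F_p=f_p(x,q)\overline{f_p(x,q')}.$$
By stationarity we may iterate the hypothesis. For fixed $n$, as $p\to\infty$,
$$e^{i\beta_n}f_p(x_n,q(n))\overline{f_p(x_n,q'(n))}-F_p\to0\quad\text{and}\quad|f_p(x_n,q(n))|\to1$$
in probability. By (5), $\mathbb E|f_p(x_n,q(n))-f_p(x_n,q'(n))|\le C\rho^n$, uniformly in $p$. Hence
$$\limsup_{p\to\infty}\mathbb E\min(1,|e^{i\beta_n}-F_p|)\le C\rho^n .$$

By (3), $\beta_n\to\beta_\theta(v,v',w)$ almost surely. So $F_p\to e^{i\beta_\theta(v,v',w)}$ in probability. No $F_p$ depends on $\omega$, so neither does the limit. Proposition 4 gives $\theta=0$. ∎

**Lemma 7.** For real $\theta\ne0$, we have $\Gamma(\theta)>0$, and $\mathcal L_\theta$ has spectral radius less than $1$.

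*Proof.* Put $b=\ell\langle\theta,(1,\Lambda)\rangle$ and $\phi=\int\langle\theta,\sigma\rangle\,d\mu-b$, so that $\hat\nu(\phi)=0$. By (8), $f=\sum_{n\ge0}\mathcal L_0^n\phi$ is a real element of $\mathcal B$. The function
$$\langle\theta,\sigma(g,x,q)\rangle-b+f(gx,g\cdot q)-f(x,q)$$
defines stationary martingale differences, so its variance is $\Gamma(\theta)$. If $\Gamma(\theta)=0$, it vanishes almost everywhere. Then $f_p=e^{if}$ and $z=e^{ib}$ contradict Lemma 6.

By (7), the spectral radius of $\mathcal L_\theta$ is at most $1$. Suppose it equals $1$. A boundary point of the spectrum is an approximate eigenvalue. So there are $|z|=1$ and $f_p$ with $\|f_p\|=1$ and $\|\mathcal L_\theta f_p-zf_p\|\to0$. Using (7) with a large fixed $n$ gives $\liminf\|f_p\|_0>0$.

Put $a_p=\hat\nu(|f_p|)$. We have
$$|f_p|\le\mathcal L_0^n|f_p|+|\mathcal L_\theta^nf_p-z^nf_p|.$$
Let $p\to\infty$ and then $n\to\infty$. By (8), $\|(|f_p|-a_p)_+\|_0\to0$. Consequently $\liminf a_p>0$, and
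$$\int\big||f_p|-a_p\big|\,d\hat\nu=2\int(|f_p|-a_p)_+\,d\hat\nu\to0 .$$
By stationarity,
$$\iint\big|e^{i\langle\theta,\sigma\rangle}f_p(gx,g\cdot q)-zf_p(x,q)\big|^2d\mu\,d\hat\nu=2\operatorname{Re}\int(zf_p-\mathcal L_\theta f_p)\,\overline{zf_p}\,d\hat\nu\to0 .$$
So the sequence $f_p/a_p$ contradicts Lemma 6. ∎

### Characteristic functions

Let $\zeta_n=(t_n,S(W_n,x))-n\ell(1,\Lambda)$ and $\Phi_n(\theta)=\mathbb Ee^{i\langle\theta,\zeta_n\rangle}$.

**Proposition 8.** There is $\delta>0$ such that the following hold when $x\sim\nu$. They also hold for almost every fixed $x$, with $C$ depending on $x$.

(a) For complex $\theta$ with $|\theta|\le\delta$ and $|\operatorname{Im}\theta|\le n^{-1/2}$,
$$|\Phi_n(\theta)-e^{-n\Gamma(\theta)/2}|\le Cn^{-1/2}e^{-cn|\theta|^2}+C\rho^n .$$

(b) On each compact subset of $\mathbb R^{r+1}\setminus\{0\}$, the functions $\Phi_n$ tend to $0$ uniformly and exponentially fast.

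*Proof.* Let $d_j=\dim V_j$, and start from $q^\circ=(I/d_j)_j$. The functions $h_j(q)=\frac12\log(d_j\|q_j\|_{\rm op})$ are Lipschitz on $D$, and
$$\log\|A_n|_{V_j}\|=\sigma_j(W_n,x,q^\circ)+h_j(q^\circ(n)).$$
So the vector $(\log\|A_n|_{V_j}\|)_j$ has characteristic function $\mathcal L_\theta^n(e^{i\langle\theta,h\rangle})(x,q^\circ)$ under $\mathbb P_x$.

On a complex neighbourhood of $0$, this function equals $\kappa(\theta)^nb(\theta,x)+O(\rho^n)$ in $L^4(\nu)$. Here $b$ is holomorphic with values in $L^4(\nu)$, and $b(0,x)=1$. By Lemma 7, the function is $O(\rho^n)$ in $L^4(\nu)$ on a complex neighbourhood of each nonzero real $\theta$. These estimates can be integrated against $\nu$.

They also hold for almost every $x$, with a larger $\rho<1$. Indeed, let $F$ be an $L^4$-valued holomorphic function on a polydisc. Cauchy's estimates for its Taylor coefficients bound $\|\sup_\theta|F(\theta)|\|_4$, taken over a smaller polydisc, by $C\sup_\theta\|F(\theta)\|_4$. Apply this to $b$ and to the error terms, and use Borel–Cantelli. Borel–Cantelli also gives the pointwise version of (6).

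By (6), replacing the vector above by $(t_n,S(W_n,x))$ changes its characteristic function by $O(\rho^ne^{C\sqrt n})$ when $|\operatorname{Im}\theta|\le n^{-1/2}$. This is still exponentially small, which proves (b).

For (a), use (9) and the positivity of $\Gamma$. For small $\delta$, the centred main term differs from $e^{-n\Gamma(\theta)/2}$ by at most $C(|\theta|+n|\theta|^3)e^{-2cn|\theta|^2}$. This is at most $Cn^{-1/2}e^{-cn|\theta|^2}$. ∎

## 5. Proof of Theorem A

Put $\Gamma_0=\Gamma(1,0)$, and define $\Sigma$ by the Schur complement
$$\ell\,\Sigma(a)=\min_{s\in\mathbb R}\Gamma(s,a).$$
It is positive definite by Lemma 7. By (I1),
$$|S(g_t,x)-S(g_T,x)|\le C_1|t-T|. \tag{10}$$

**Part 2.** Proposition 8 implies that, for every bounded box $B'\subset\mathbb R^{r+1}$ and uniformly in $z$,
$$n^{(r+1)/2}\,\mathbb P(\zeta_n\in z+B')=|B'|\,\varphi_\Gamma(z/\sqrt n)+o(1). \tag{11}$$
This is the classical argument. For integrable test functions with compactly supported Fourier transform, use Fourier inversion and rescale $\theta$ by $\sqrt n$. Then bound the indicator of $B'$ above and below by such functions, with arbitrarily close integrals. The same argument gives the one-dimensional version of (11) for $t_n-n\ell$.

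Let $n=\lfloor T/\ell\rfloor$, and let $\mathcal E$ be the event $|t_n-T|\le\epsilon$. Dividing (11) by its one-dimensional version gives, for each box $B$ and uniformly in $y$,
$$T^{r/2}\,\mathbb P\big(S(W_n,x)-T\Lambda\in y+B\mid\mathcal E\big)=|B|\,\varphi_\Sigma(y/\sqrt T)+o(1).$$
By (1) and (10), $m(S(g_T,\cdot)-T\Lambda\in y+B)$ lies between these conditional probabilities for $B$ shrunk and enlarged by $C_1\epsilon$. Let $T\to\infty$ and then $\epsilon\to0$.

**Part 1.** We may assume $|a|=1$. By (10), we may also assume $T=n\ell$ with $n$ large.

Choose $\chi\in C_c^\infty(-\delta/2,\delta/2)$ with $\chi(0)=1$ and $\psi(t):=\int\chi(s)e^{ist}ds\ge0$. A normalised autocorrelation of a bump function will do. Put $U=\langle a,S(W_n,x)-T\Lambda\rangle$ and
$$I(z)=\mathbb E\big[\psi(t_n-T)e^{izU}\big]=\int\chi(s)\,\Phi_n(s,za)\,ds .$$
Use Proposition 8(a) and $\chi(s)=1+O(|s|)$. For $|z|\le\delta/2$ and $|\operatorname{Im}z|\le n^{-1/2}$, we get
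$$I(z)=\sqrt{\frac{2\pi}{n\Gamma_0}}\;e^{-T\Sigma(a)z^2/2}+O\big(n^{-1}e^{-cn|z|^2}+\rho^n\big).$$

Let $\mathbb Q$ be the probability measure with density $\psi(t_n-T)/I(0)$ with respect to $\mathbb P$. In the same range of $z$,
$$\Delta(z):=\mathbb E_{\mathbb Q}e^{izU}-e^{-T\Sigma(a)z^2/2}=O\big(n^{-1/2}e^{-cn|z|^2}+\sqrt n\rho^n\big).$$
The function $\Delta$ is holomorphic and $\Delta(0)=0$. By Schwarz's lemma, $|\Delta(z)|\le C|z|$ for $|z|\le n^{-1/2}$. Hence
$$\int_{-\delta/2}^{\delta/2}\frac{|\Delta(z)|}{|z|}\,dz=O(n^{-1/2}).$$
Esseen's smoothing inequality now gives
$$\sup_y\big|\mathbb Q(U\le y)-\mathcal N\big(y/\sqrt{T\Sigma(a)}\big)\big|\le CT^{-1/2}. \tag{12}$$

It remains to remove the averaging in time. Let $F_t(y)=m(\langle a,S(g_t,\cdot)-T\Lambda\rangle\le y)$. By (1),
$$\mathbb Q(U\le y)=\mathbb E_{\mathbb Q}F_{t_n}(y).$$
By the one-dimensional version of (11), $t_n$ lies in any given unit interval with $\mathbb P$-probability $O(n^{-1/2})$. Since $\psi$ decays rapidly, $\mathbb E_{\mathbb Q}|t_n-T|\le C_2$.

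So $|t_n-T|\le2C_2$ with $\mathbb Q$-probability at least $\frac12$. With $C_3=2C_1C_2$, estimates (10) and (12) give
$$\tfrac12\big(F_T(y+1)-F_T(y)\big)\le\mathbb Q(y-C_3<U\le y+1+C_3)\le CT^{-1/2}. \tag{13}$$
By (10) and (13),
$$|F_t(y)-F_T(y)|\le C(1+|t-T|)\,T^{-1/2}.$$
Averaging over $t=t_n$ under $\mathbb Q$ gives $|\mathbb Q(U\le y)-F_T(y)|\le CT^{-1/2}$. Together with (12), this proves Theorem A. ∎

## 6. Proof of Theorem B

Strong irreducibility means that $H$ contains no invariant finite union of nonzero proper subspaces. It implies that the identity component of Zimmer's algebraic hull acts irreducibly on $H_x$. The hull preserves all invariant subbundles, so it lies in $L_x$. Thus $L_x^\circ$ acts irreducibly on $H_x$.

**Proposition 9.** Suppose that $H$ is strongly irreducible. Then the gaps are $d,2d,\dots,rd$ for some $d$. The logarithms of the singular values of $A_H(g,x)$ have the form $\pm b_1,\dots,\pm b_r$, each repeated $d$ times, together with $N-2rd$ zeros. Here $b_1\ge\dots\ge b_r\ge0$ depend on $(g,x)$.

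The dynamical content of this proposition is a simplicity theorem of Guivarc'h–Raugi and Gol'dsheid–Margulis type; see [BF] and [EMa]. I claim no novelty for that principle. I include a proof so that no connectedness assumption on the hull is needed. It uses two classical facts about bounded linear cocycles with bounded inverse over an ergodic invertible map $\mathcal T$.

* **Amenable reduction** ([ACO, Theorem 5.6]; see also [EM, Lemma 4.3]). There is a measurable nonempty finite family of nonzero subspaces, each with a conformal structure, that is permuted by the cocycle.
* **Invariance principle** [Le, Theorem 1]. Suppose that all exponents are equal, and that the cocycle is measurable for a generating $\sigma$-algebra $\mathcal F$ with $\mathcal T^{-1}\mathcal F\subset\mathcal F$. Then every equivariant family of probability measures on projective space is $\mathcal F$-measurable. In particular, every equivariant line is $\mathcal F$-measurable.

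*Proof. Step 1: the weights.* Let $\mathfrak a\subset\mathfrak p_x$ be maximal abelian. By Lemma 1, it contains the odd polynomials in each of its elements. Applying this to a generic element shows that the nonzero weights of $\mathfrak a$ on $\mathbb H_x$ are $\pm\epsilon_i$, where the $\epsilon_i$ form a basis of $\mathfrak a^*$.

So the Weyl group acts by signed permutations. It contains each sign change, realised by $\exp(\frac\pi2J\Pi)$, where $\Pi$ projects onto the weight spaces for $\pm\epsilon_i$.

Let $\pm\epsilon_1,\dots,\pm\epsilon_s$ be the nonzero weights on $H_x$. They are the vertices of the weight polytope, so by irreducibility they form one Weyl orbit. In particular they have a common multiplicity $d$ in $H_x$. The induced permutation group of $\{1,\dots,s\}$ is transitive and generated by transpositions, so it is the full symmetric group. By ergodicity, $s$ and $d$ are constant.

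Every element of $\mathfrak p_x$ is conjugate into $\mathfrak a$. This gives the stated form of the singular values, with $s$ in place of $r$. Now choose $\mathfrak a\ni Y$, with $\epsilon_1(Y)\ge\dots\ge\epsilon_s(Y)\ge0$. It remains to show that all these inequalities are strict.

*Step 2: reduction to a top exponent.* Fix $j\le s$. Let $e\in\wedge^{jd}H_x$ represent the sum of the weight spaces for $\epsilon_1,\dots,\epsilon_j$. Put $V_x=\operatorname{span}(L_x^\circ e)$. By Step 1 and the conjugacy of maximal abelian subspaces, $V_x$ does not depend on the choice of $\mathfrak a$ or on the labelling.

The positive factor in the polar decomposition of $A(g,x)$ lies in $L_x^\circ$. The isometric factor carries $(L_x,H_x)$ to $(L_{gx},H_{gx})$. Hence $V$ is an invariant subbundle.

Its highest weight is $d(\epsilon_1+\dots+\epsilon_j)$. It also has the weight obtained by replacing $\epsilon_j$ with $\epsilon_{j+1}$, or with $-\epsilon_s$ when $j=s$. So it suffices to prove that the top exponent on $V$ is simple.

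*Step 3: simplicity.* Pass to the two-sided walk. Write $V=E^+\oplus E^<$, where $E^+$ is the top Oseledets space and $E^<$ is the sum of the others. Given $x$, the space $E^+$ depends only on the past, and $E^<$ depends only on the future. Let $\pi:V\to V/E^<$ be the quotient map.

Apply amenable reduction to $E^+$, and represent the conformal structures by nonzero positive semidefinite tensors $Q_1,\dots,Q_p\in\operatorname{Sym}^2E^+$. Their product $f=Q_1\cdots Q_p$ spans an equivariant line in $\operatorname{Sym}^{2p}E^+$. Apply the invariance principle to this bundle in backward time, and to $\operatorname{Sym}^{2p}(V/E^<)$ in forward time. It shows that, given $x$, the line $[f]$ depends only on the past and $[\pi f]$ depends only on the future.

By symmetry of $\mu$, Lemma 2 applies to the backward walk. So the support of the law of $[f]$ spans an $L_x$-invariant space $F_x$. Past and future are independent given $x$, so $\dim\pi F_x=1$ almost surely.

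Each analytic function $l\mapsto Q_i(l^*e,l^*e)$ on $L_x^\circ$ is not identically zero, because $L_x^\circ e$ spans $V_x$. Hence $\langle lf,e^{2p}\rangle\ne0$ for some $l\in L_x^\circ$. Choose $\Xi\in\mathfrak a$ with $\epsilon_1(\Xi)>\dots>\epsilon_s(\Xi)>0$. Then $[\exp(t\Xi)lf]\to[e^{2p}]$, so $e^{2p}\in F_x$.

Therefore $(le)^{2p}\in F_x$ for all $l\in L_x^\circ$. Since $\dim\pi F_x=1$, all the vectors $\pi(le)$ lie on one line. They span $V/E^<$, so $\dim E^+=1$. ∎

**The operator norm.** Under either hypothesis of Theorem B,
$$\log\|\wedge^kA_H\|=\langle a,S\rangle\quad\text{for some fixed }a\ne0 .$$
This is immediate if $k$ is a gap. In the strongly irreducible case, Proposition 9 gives $S_j=d(b_1+\dots+b_j)$. Also, for $1\le k<N$, the quantity $\log\|\wedge^kA_H\|$ is a linear form in the $b_j$ with a positive coefficient of $b_1$. Theorem A now gives the claim, with $\varsigma_k^2=\Sigma(a)>0$.

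**The random vector.** Put $B=\wedge^kA_H(g_T,x)$ and
$$U=\log\|B\|-T\sum_{i\le k}\lambda_i,\qquad R=\log\|B\|-\log\|Bu\|.$$
Let $e$ be the wedge of $k$ top right singular vectors of $A_H$, chosen isotropic in the isotropic case. Then $0\le R\le-\log|\langle u,e\rangle|$.

By orthogonal or unitary invariance, the law of $|\langle u,e\rangle|$ does not depend on $e$. The function $u\mapsto\langle u,e\rangle$ is nonzero and analytic on a compact manifold that is connected up to sign. So it satisfies a power-law sublevel estimate, and $\operatorname{Prob}(R>t\mid x)\le Ce^{-ct}$. By (13),
$$0\le\operatorname{Prob}(U-R\le y)-m(U\le y)\le C\sum_{p\ge0}e^{-cp}\,m(y+p<U\le y+p+1)\le CT^{-1/2}.$$
This proves the estimate for $\log\|Bu\|$.

**Sharpness.** Within distance $\sqrt T$ of the origin, the slab $0<\langle a,y\rangle\le1$ contains at least $cT^{(r-1)/2}$ disjoint translates of a fixed small box. Part 2 of Theorem A therefore gives $m(0<U\le1)\ge cT^{-1/2}$ for large $T$.

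On this event $\|B\|\ge10$. The least singular value of $B$ is at most $1$, because $|\det A_H|=1$. If $u$ is within $1/10$ of a corresponding unit singular vector, then $\|Bu\|\le\|B\|/5$, so $R>1$. For $u$ uniform on the sphere, this has conditional probability bounded below. Hence
$$\operatorname{Prob}(U-R\le0)-m(U\le0)\ge cT^{-1/2}.$$
So the two distribution functions cannot both be within $o(T^{-1/2})$ of the same Gaussian. ∎
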